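\documentclass{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{teo}{Theorem}
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lema}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dir}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[Invariant Hypersurfaces in Any Dimension]
{Invariant Hypersurfaces for Toric Type and Newton Non-degenerate Foliations in Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a codimension one holomorphic foliation on $(\C^n,0)$ has an invariant hypersurface whenever the initial forms on the compact faces of its Newton polyhedron vanish in the torus only in codimension at least three. This covers all Newton non-degenerate foliations. In particular, the theorem of Cano and Molina-Samper on toric type foliations without saddle-nodes holds in every dimension. The bound three is optimal. We also show that toric type alone is not enough: for every $n\geq 3$ there is a toric type foliation on $(\C^n,0)$ without invariant hypersurface.
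\end{abstract}

\maketitle

\section{Introduction}
Ren\'e Thom asked whether a germ of holomorphic codimension one foliation must leave a hypersurface invariant. Cano and Molina-Samper \cite{Can-Mol} proved that this is so for toric type complex hyperbolic foliations on $(\C^3,0)$. Our main result removes the restriction on the dimension and replaces their two hypotheses by a weaker one:

\begin{teo}\label{teo:main}
Every foliation on $(\C^n,0)$ that is Newton non-degenerate in codimension two has an invariant hypersurface.
\end{teo}

The hypothesis refers to a normal crossings divisor $E$ with any number of components. One defines the foliation by a logarithmic form along $E$, and asks the initial forms on the compact faces of its Newton polyhedron to vanish, outside $E$, only in codimension at least three (Definition \ref{def:nd}). When they do not vanish at all, the foliation is Newton non-degenerate in the sense of Molina-Samper \cite{Mol2}. These foliations may be dicritical and may have saddle-nodes. No reduction of singularities is assumed, and the hypersurface we find is convergent.

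Recall that ``toric type'' means that the singularities can be reduced by blowing up strata of a normal crossings divisor, and that ``complex hyperbolic'' excludes saddle-nodes among the two-dimensional pull-backs.

\begin{cor}\label{cor:main}
A foliation $\mathcal F$ on $(\C^n,0)$ has an invariant hypersurface in each of the following cases:
\begin{enumerate}
\item[a)] It is of toric type and complex hyperbolic.
\item[b)] It is Newton non-degenerate.
\item[c)] For the divisor $x_1\cdots x_n=0$, its initial forms on the compact faces of dimensions one and two have no zeros in $(\C^*)^n$.
\end{enumerate}
\end{cor}

It is natural to ask whether the complex hyperbolic hypothesis can simply be deleted from a). It cannot, already in dimension three:

\begin{teo}\label{teo:example}
For every $n\geq 3$ there is a toric type foliation on $(\C^n,0)$ without invariant hypersurface, convergent or formal.
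\end{teo}

For $n=3$, this example is degenerate on a single face, which is an edge. Jouanolou's example is degenerate on a single face, of dimension two. Hence neither dimension can be omitted from c), and the codimension in Theorem \ref{teo:main} cannot be lowered.

Thom's question was answered positively by Camacho and Sad \cite{Cam-S} for $n=2$. For non-dicritical foliations it was answered positively by Cano and Cerveau \cite{Can-C} when $n=3$, and by Cano and Mattei \cite{Can-M} for all $n$. Jouanolou \cite{Jou} found dicritical counterexamples. Besides \cite{Can-Mol}, a positive result that allows dicritical foliations is that of Spicer and Svaldi \cite{Spi-S}, on log canonical singularities in dimension three. Separatrices of Newton non-degenerate foliations on surfaces are studied in \cite{Mol1,Fer-G-M}. For $E=\emptyset$, our hypothesis is the one of Malgrange's singular Frobenius theorem \cite{Mal1}, whose version for systems \cite{Mal2} is one of our tools.

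As in \cite{Can-C,Can-Mol}, we glue local invariant hypersurfaces along a compact set and project the result. The difficulty is to cross the dicritical components. In \cite{Can-Mol} this is done with the prolongation theorem of \cite{Mol1} on toric surfaces. We work instead on the possibly singular toric variety of the Newton polyhedron. There, a vanishing theorem provides a twisted primitive for the initial form on each face of dimension at least two, and the hypersurface is prolonged along the zeros of these primitives.

Outside the toric type case there are also resonant points, which carry either no local invariant hypersurface transverse to the stratum or a one-parameter family of them. We make a coherent choice by a Hartogs argument. Globalizing local transverse affine structures by vanishing and extension theorems is a familiar method in the study of Kupka components; see \cite{Cer-LN}.

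Finally, we find a point from which to start by a walk along the edges of the polyhedron. This step is modelled on J. Cano's Newton polygon proof \cite{JCan} of the Camacho-Sad theorem, and it plays the role that the theorem of \cite{Ort-R-V} has in \cite{Can-Mol}.

The example in Theorem \ref{teo:example} is the cone over a plane foliation of Cerveau, D\'eserti, Garba Belko and Meziani \cite{CDGM}, who proved that it has no invariant algebraic curve. What we add is that the cone is of toric type.

\section{Preliminaries}
We fix coordinates $(x,y)=(x_1,\ldots,x_e,y_1,\ldots,y_{n-e})$ with $E=(x_1\cdots x_e=0)$, and write $B=(\C^{n-e},0)$ for the space of the variables $y$.

\subsection{Logarithmic Forms}
Forms are written in the basis $dx_i/x_i$, $dy_j$. A form is \emph{holomorphic}, or \emph{vanishes} at a point, when this holds for its coefficients in this basis. We identify an exponent $\theta\in\C^e$ with the form $\sum\theta_i\,dx_i/x_i$, so that $dx^m=x^m\,m$. We identify a weight $w\in\C^e$ with the vector field $\sum w_ix_i\partial/\partial x_i$. We put $\nabla_\theta=d+\theta\wedge{}$.

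\begin{lema}\label{lema:primitive}
Let $\alpha=\sum_{m\in A}x^m\alpha_m$ be a one-form, where $A\subset\Z^e$ is finite and the $\alpha_m$ have coefficients in $\C\{y\}$. If $\nabla_\theta\alpha=0$, then
$$
\alpha=\nabla_\theta f+x^{-\theta}\beta,\qquad f=\sum\nolimits_{m\in A}f_m(y)x^m,\quad \beta\in\C^e,
$$
where $f_{-\theta}(0)=0$ if $-\theta\in A$, and $\beta=0$ if $-\theta\notin A$.
\end{lema}
\begin{proof}
We have $\nabla_{m+\theta}\alpha_m=0$. If $m+\theta\ne0$, choose $w$ with $(m+\theta)(w)=1$; contraction with $w$ gives $\alpha_m=\nabla_{m+\theta}(\alpha_m(w))$. If $m+\theta=0$, the closed form $\alpha_m$ is the sum of a constant $\beta\in\C^e$ and the differential of a function of $y$.
\end{proof}

A foliation $\mathcal F$ on $(\C^n,0)$ is given by a holomorphic logarithmic form
$$
\eta=\sum\nolimits_{m\in\Z^e_{\geq0}}x^m\eta_m,\qquad \eta\wedge d\eta=0,
$$
whose coefficients have no common factor; the $\eta_m$ have coefficients in $\C\{y\}$. The hyperplane $x_i=0$ is invariant exactly when $x_i$ does not divide the coefficient of $dx_i/x_i$. The \emph{Newton polyhedron} $N$ is the convex hull of the sets $m+\R^e_{\geq0}$ with $\eta_m\neq0$. By a \emph{face} we always mean a non-empty compact face of $N$. The \emph{initial form} on a face $F$ is the integrable form $\eta_F=\sum_{m\in F}x^m\eta_m$.

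\subsection{The Toric Modification}
We refer to \cite{Cox-L-S} for toric varieties. For a face $F$, let $\dir F\subset\C^e$ be the complex span of $F-F$, and let $F^\perp$ be the space of weights that annihilate it. Let $T_F=\R_{\geq0}(N-F)$ be the tangent cone and $\tau_F\subset F^\perp$ its dual cone.

Let $X$ be the normal toric variety of the normal fan of $N$. There is a proper morphism
$$
\pi:(X\times B,K)\to(\C^n,0),\qquad K=\pi^{-1}(0),
$$
which is an isomorphism outside $E$. The fiber $K\subset X\times\{0\}$ is the disjoint union of torus orbits $O_F$, one for each face, with $\dim O_F=\dim F$. The closure $X_F=\bigcup_{G\subset F}O_G$ is a normal projective variety. We call $O_F\times B$ the \emph{stratum} of $F$.

The monomials with exponent in $N$ generate an invertible ideal $L$. Near $O_F$ it is generated by $x^V$, for any vertex $V$ of $F$. On $X_F$ it is ample, and by \cite[Theorem 9.2.7]{Cox-L-S} we have
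\begin{equation}\label{eq:vanishing}
H^i(X_F,L^{-1})=0\quad\text{for } i<\dim F.
\end{equation}
We regard $\eta$ as a form on $X\times B$ with coefficients in $L$. When restricting a form to $X_F\times B$, we restrict its coefficients and keep the whole basis $dx_i/x_i,dy_j$. This operation commutes with $d$, and it sends $\eta$ to $\eta_F$.

\subsection{Classical Results}
We use the following four theorems. The first two concern germs on a nonsingular space.

\emph{Division} (Saito \cite{Sai}). Let $\omega$ be an element of a free module of finite rank whose coefficients vanish simultaneously only in codimension $\geq3$. Every element $\Theta$ of the second exterior power with $\omega\wedge\Theta=0$ has the form $\gamma\wedge\omega$.

\emph{Singular Frobenius} (Malgrange \cite{Mal2}). Let $\omega_1,\ldots,\omega_p$ be ordinary holomorphic one-forms and $\Omega=\omega_1\wedge\cdots\wedge\omega_p$. If $d\omega_i\wedge\Omega=0$ for all $i$ and $\Omega$ vanishes only in codimension $\geq3$, then the module generated by the $\omega_i$ is generated by $p$ exact forms.

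\emph{Poincar\'e-Dulac} (see \cite{Arn}). If the eigenvalues of a germ of holomorphic vector field have positive real part, the formal transformations that bring it to normal form converge.

\emph{Hartogs} (Kasahara \cite{Kas}). On a connected normal Stein space of dimension $\geq2$, a holomorphic function defined on the complement of a compact set extends to the whole space, provided this complement is connected.

\section{Non-degenerate and Toric Type Foliations}
\begin{defin}\label{def:nd}
We say that $\mathcal F$ is \emph{Newton non-degenerate in codimension two}, with respect to $E$, if for each face $F$ the zero set of $\eta_F$ in $(\C^*)^e\times B$ has codimension at least three at each of its points with $y=0$. It is \emph{Newton non-degenerate} \cite{Mol2} if there are no such points.
\end{defin}

The first condition says that $\eta$ vanishes only in codimension $\geq 3$ on each stratum. Locally, $X\times B$ and $X_F\times B$ are products of a stratum by a toric germ. Hence $\eta$ vanishes only in codimension $\geq3$ on these spaces too.

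A blowing-up is \emph{combinatorial} if its center is the closure of a stratum of the divisor; the new divisor is the total transform. A foliation is of \emph{toric type} \cite{Cam-C,Can-Mol} if, for some $E$, finitely many combinatorial blowing-ups with invariant centers make all points simple in the sense of \cite{Can,Can-C}. We need just one property of simple points of complex hyperbolic foliations, which is part of their definition in \cite[Section 3]{Can-Mol}. In local coordinates $t$ adapted to the divisor, the foliation is given by $\sum_{j=1}^k a_j\,dt_j/t_j$, where the $a_j$ are units and all the hypersurfaces $t_1=0,\ldots,t_k=0$, except at most one, belong to the divisor. In particular, the foliation has a generator that is logarithmic along the divisor and does not vanish.

The next proposition deduces Corollary \ref{cor:main} from Theorem \ref{teo:main}. Part a) is contained in \cite{Mol2}; we include a proof.

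\begin{prop}
\begin{enumerate}
\item[a)] A toric type complex hyperbolic foliation is Newton non-degenerate.
\item[b)] If $e=n$ and $\eta_F$ has no zeros in $(\C^*)^n$ for $\dim F=1,2$, then $\mathcal F$ is Newton non-degenerate in codimension two.
\end{enumerate}
\end{prop}
\begin{proof}
a) Let $\sigma$ be a combinatorial reduction of singularities. It is the product of a toric modification and the identity of $B$, so the forms $dx_i/x_i,dy_j$ remain a basis of the logarithmic forms. Locally, $\sigma^*\eta$ is a monomial times a form without zeros. Take a face $F$, an integral weight $w$ in the relative interior of $\tau_F$, and $c_0\in(\C^*)^e$. The arcs $t\mapsto(c\,t^w,y)$, for $(c,y)$ near $(c_0,0)$, lift to a holomorphic family. Hence the least order of the coefficients of $\eta$ is the same along all of them. For generic $(c,y)$ this order is the value of $w$ on $F$. Therefore $\eta_F(c_0,0)\ne0$.

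b) Suppose not, and take a minimal face $F$ such that the zero set of $\eta$ in $O_F$ has a component $A$ of codimension $\leq2$. There are no zeros at the vertices, so $\dim F\geq3$. As $A$ is affine of positive dimension, its boundary in $X_F$ is non-empty of dimension $\dim A-1\geq \dim F-3$. This boundary meets some smaller orbit in codimension $\leq2$, against minimality.
\end{proof}

From now until the end of Section \ref{sec:walk}, we assume that $\mathcal F$ is Newton non-degenerate in codimension two.

\section{Trace Points and Sheets}
Fix a face $G$, a vertex $V$ of $G$ and a point $q\in O_G$. Choose a complement $\Lambda$ of $\Z^e\cap\dir G$ in $\Z^e$. We identify $\Lambda\otimes\C$ with $\C^e/\dir G$, which is the dual of $G^\perp$, and we put $\Gamma_G=T_G\cap\Lambda$. The germ of $X\times B$ at $q$ is $W\times(\C^d,0)$, where $W$ is the germ of $\operatorname{Spec}\C[\Gamma_G]$ at its fixed point and $(\C^d,0)$ is the germ of the stratum. We write $u^m$, $m\in\Gamma_G$, for the monomials on $W$, and $z$ for coordinates on the stratum. For a function or a form $g$ we put $g_0=g|_{u=0}$. ``Lowest term'' refers to a generic weight in $\tau_G$.

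We decompose
$$
x^{-V}\eta=b+a,\qquad b=\sum b_j(u,z)\,dz_j,
$$
where $a(u,z)$ takes values in $\Lambda\otimes\C$. The \emph{residue} along $G$ is $a_0$, that is, the linear form $w\mapsto x^{-V}\eta_G(w)$ on $G^\perp$.

\begin{defin}
The face $G$ is \emph{dicritical} if its residue is identically zero. The point $q$ is a \emph{trace point} if the residue vanishes at $q$. A trace point is \emph{singular} if $G$ is not dicritical.
\end{defin}

\begin{rem}\label{rem:residue}
Let $w,w'\in G^\perp$ with $\eta_G(w)\ne0$. The integrable form $\alpha=\eta_G/\eta_G(w)$ is invariant under $w$ and $w'$. Contracting $\alpha\wedge d\alpha=0$ with $w$ shows that it is closed, as for homogeneous forms in \cite{Cer-M}. Then $\alpha(w')$ is constant, by Cartan's formula. So the residue of a non-dicritical face is $R(z)\rho_G$, for a function $R$ and a non-zero constant $\rho_G\in\C^e/\dir G$.
\end{rem}

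\subsection{Local Normal Form}
\begin{lema}\label{lema:division}
Let $g,h$ be germs on $W\times(\C^d,0)$, where $g_0$ is a non-zero reduced non-unit. If $d_zh\wedge d_zg\equiv0 \bmod g$, then $h\equiv\phi(u)\bmod g$ for a germ $\phi$ on $W$.

If $d_zh\wedge d_zg=0$, then $h$ is a holomorphic function of $(u,g)$.
\end{lema}
\begin{proof}
We may assume that $g_0$ is regular of order $k$ in $z_1$. By Weierstrass division, we may also assume that $h=\sum u^mh_m(z)$ has degree $<k$ in $z_1$. Suppose that some $h_m$ is not constant, and take the lowest such $m$. The hypothesis gives $dh_m\wedge dg_0\equiv0\bmod g_0$. Thus $h_m-h_m(0)$ vanishes on $g_0=0$ and is a multiple of $g_0$. Having degree $<k$ in $z_1$, it is zero, a contradiction.

For the second assertion, apply the first to $g-c$ over the base $W\times(\C,0)$, where $c$ is a new variable.
\end{proof}

\begin{lema}\label{lema:normal}
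At a trace point $q$ there are a unit $U$ and a function $v$, with $v(q)=0$, such that
\begin{equation}\label{eq:normal}
x^{-V}\eta=U\bigl(dv+A(u,v)\bigr),
\end{equation}
where $A$ takes values in $\Lambda\otimes\C$, $A(0,0)=0$, and $dv_0$ vanishes only in codimension $\geq3$. In particular, $v_0$ is reduced and irreducible.
\end{lema}
\begin{proof}
We first show that $b_0$ vanishes only in codimension $\geq3$. This is the hypothesis if $G$ is dicritical. Otherwise, division applied to $\omega=b_0+R\rho_G$ gives $d\omega=(\gamma+c\rho_G)\wedge\omega$, where $\gamma$ is a form in $dz$. Hence $dR=R\gamma-cb_0$. Along an arc through $q$ on which $b_0$ vanishes, this is a linear differential equation for $R$, with $R(q)=0$. So $R$ vanishes on the arc, and $b_0$ has the same zeros as $\omega$.

Let $w_1,\ldots,w_s$ be integral generators of $\tau_G$. The substitution
\begin{equation}\label{eq:cox}
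u^m=t_1^{m(w_1)}\cdots t_s^{m(w_s)}
\end{equation}
identifies the germs on $W$ with the convergent series in $t$ whose exponents lie in a certain sublattice of $\Z^s$. Since $b\wedge d_zb=0$, Malgrange's theorem applies to $dt_1,\ldots,dt_s,b$. One of the resulting exact forms generates the quotient of this module by the $dt_j$. So there is a germ $v(t,z)$, vanishing at the origin, such that $d_zv$ is a unit times $b$. Deleting from $v$ and from the unit the monomials outside the sublattice preserves this equality. We obtain $b=U\,d_zv$ on $W\times(\C^d,0)$.

Now $x^{-V}\eta=U(dv+A)$, where $A(u,z)$ takes values in $\Lambda\otimes\C$ and $A_0=a_0/U_0$. The terms of degree two in $dz$ in the integrability condition give $d_zv\wedge d_zA=0$. By Lemma \ref{lema:division}, $A$ is a function of $(u,v)$.
\end{proof}

For the form \eqref{eq:normal}, integrability reads
\begin{equation}\label{eq:integrability}
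d_uA=A\wedge\partial_vA,\quad\text{that is,}\quad d(dv+A)=-\partial_vA\wedge(dv+A).
\end{equation}
Hence $d\eta=\gamma\wedge\eta$ with $\gamma=V+dU/U-\partial_vA$. By normality, any other holomorphic solution $\gamma$ differs from this one by a holomorphic multiple of $x^{-V}\eta$. Therefore $\mu_q=\partial_vA(0,0)$ satisfies
\begin{equation}\label{eq:exponent}
\mu_q(w)=V(w)-\gamma(w)(q),\qquad w\in G^\perp,
\end{equation}
for every solution $\gamma$, and it does not depend on our choices. It is zero if $G$ is dicritical, and a multiple of $\rho_G$ otherwise.

\begin{defin}
The element $\mu_q\in\C^e/\dir G$ is the \emph{exponent} of the trace point $q$. We say that $q$ is \emph{resonant} if $-\mu_q\in\Gamma_G\setminus\{0\}$, and \emph{attracting} if $\re\mu_q(w)<0$ for some $w\in\tau_G$.
\end{defin}
Note that resonant points are attracting.

\begin{rem}\label{rem:dicritical}
An edge $F$ with a dicritical vertex is dicritical. Indeed, restrict \eqref{eq:normal} at that vertex to $X_F\times B$, and let $\zeta=x^m$ be the coordinate of $X_F$ there. For $w\in F^\perp$ and $m(w')=1$, Equation \eqref{eq:integrability} gives
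$$
\zeta\partial_\zeta A(w)=A(w')\,\partial_vA(w)-A(w)\,\partial_vA(w').
$$
Since $\zeta$ divides $A$, the lowest order in $\zeta$ shows that $A(w)=0$.
\end{rem}

\subsection{Sheets}
\begin{defin}
A \emph{sheet} at $q\in K$ is a germ of hypersurface $g=0$ through $q$ such that $x^{-V}\eta\equiv U'dg\bmod g$, for a unit $U'$.
\end{defin}
A sheet is invariant, and it is a sheet at each of its points in $K$ close to $q$. There are sheets only at trace points.

\begin{lema}\label{lema:sheets}
The sheets at a trace point are the hypersurfaces $v=\phi(u)$, where
\begin{equation}\label{eq:sheet}
d\phi+A(u,\phi)=0,\qquad\phi(0)=0.
\end{equation}
\end{lema}
\begin{proof}
These hypersurfaces are clearly sheets. Conversely, let $g=0$ be a sheet. Then $d_zv$ is a unit times $d_zg$, modulo $g$. Since $dv_0$ does not vanish on any hypersurface, $g_0$ is non-zero and reduced. Lemma \ref{lema:division} gives $v-\phi(u)=hg$, with $\phi(0)=0$, and $h$ is a unit because $v_0$ is irreducible. On the sheet we thus have $dv+A(u,\phi)=U''(dv-d\phi)$. The terms in $dz$ give $U''=1$ there, and \eqref{eq:sheet} follows because the sheet projects onto $W$.
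\end{proof}

\begin{lema}\label{lema:local}
Let $q$ be a trace point with exponent $\mu$.
\begin{enumerate}
\item[a)] If $q$ is not resonant, there is exactly one sheet at $q$.
\item[b)] If $q$ is attracting, we can choose $v$ so that $A=v\mu+u^{-\mu}\delta$, where $\delta$ is constant and $\delta=0$ unless $q$ is resonant. Moreover, there is exactly one closed holomorphic germ $\gamma$ with $d\eta=\gamma\wedge\eta$.
\item[c)] If $q$ is resonant, there are sheets if and only if $\delta=0$. They are then given by $v=cu^{-\mu}$, $c\in\C$.
\end{enumerate}
\end{lema}
\begin{proof}
Take a generic real $w$ in the relative interior of $\tau_G$. Then $(m+\mu)(w)\neq0$ for all $m\in\Gamma_G\setminus\{-\mu\}$. Let $\partial_w$ be the derivation with $\partial_wu^m=m(w)u^m$ and $\partial_wv=0$.

a) The equation $\partial_w\phi+A(w)(u,\phi)=0$, with $\phi(0)=0$, determines the coefficient of each $u^m$ in $\phi$ recursively, by a division by $(m+\mu)(w)$. These numbers are non-zero and tend to infinity, so $\phi$ converges by the method of majorants. It remains to see that $\varepsilon=d\phi+A(u,\phi)$ is zero. We have $\varepsilon(w)=0$, and $d\varepsilon=-\partial_vA\wedge\varepsilon$ by \eqref{eq:integrability}. Hence $\partial_w\varepsilon=-\partial_vA(w)\,\varepsilon$. A lowest term $u^m\varepsilon_m$ would have $m\ne0$ and $(m+\mu)(w)=0$, which is impossible.

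b) We may take $\re\mu(w)<0$. Write $w=\sum c_jw_j$ with $c_j>0$. In the variables \eqref{eq:cox}, the vector field $\xi=\partial_w-A(w)\partial_v$ has eigenvalues $c_1,\ldots,c_s,-\mu(w)$. A term $u^mv^j\partial_v$ is resonant for $\xi$ when $m(w)=(j-1)\mu(w)$. This leaves only $v\partial_v$ and, if $-\mu\in\Gamma_G$, the term $u^{-\mu}\partial_v$. The other terms are removed by substitutions $v\mapsto v+cu^mv^j$, whose composition converges by the Poincar\'e-Dulac theorem. So we may assume $A(w)=\mu(w)v+cu^{-\mu}$. For any $w'\in G^\perp$, Equation \eqref{eq:integrability} gives
$$
(\xi+\mu(w))A(w')=-c\,\mu(w')u^{-\mu}.
$$
The generalized kernel of $\xi+\mu(w)$ is spanned by $v$ and, in the resonant case, $u^{-\mu}$. It contains $A(w')$, and we get the normal form.

Now $\gamma=V+dU/U-\mu$ is closed. Another closed solution differs from it by a closed form $h(dv+A)$. Then $d_zh\wedge d_zv=0$, so $h=h(u,v)$. Contracting $(dh-h\mu)\wedge(dv+A)=0$ with $\xi$ gives $\xi h=\mu(w)h$. The eigenvalues of $\xi$ on power series have non-negative real part, so $h=0$.

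c) Compare coefficients in $d\phi+\phi\mu+u^{-\mu}\delta=0$.
\end{proof}

\begin{rem}\label{rem:restriction}
Let $F\supset G$ be a face. The normal forms restrict to normal forms of $\eta_F$ on $X_F\times B$, by setting $u^m=0$ for $m\notin\dir F$. Sheets of $\eta_F$ are defined in the same way as for $\eta$, and sheets of $\eta$ restrict to sheets of $\eta_F$. Equation \eqref{eq:exponent}, Lemma \ref{lema:sheets} and parts a), b) of Lemma \ref{lema:local} hold for $\eta_F$, with the same exponent and the same proofs. So does part c), if $\mu\in\dir F$.
\end{rem}

\section{Invariant Hypersurfaces for Non-degenerate Foliations}
We now reduce Theorem \ref{teo:main} to three statements, proved in Sections \ref{sec:wide}, \ref{sec:prolongation} and \ref{sec:walk}. A \emph{global sheet} is a non-empty closed hypersurface of the germ $(X\times B,K)$ that is a sheet at each of its points in $K$.

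\begin{prop}\label{prop:main}
\begin{enumerate}
\item[a)] If all the vertices of $N$ are dicritical, there is a global sheet.
\item[b)] The sheet at a non-resonant singular trace point extends to a global sheet.
\item[c)] If some vertex is not dicritical and all singular trace points are resonant, then some component of $E$ is invariant.
\end{enumerate}
\end{prop}

Thus, either $E$ has an invariant component or there is a global sheet $S$. By Lemma \ref{lema:sheets}, a sheet does not contain the stratum through its base point, so $S$ has no component in $\pi^{-1}(E)$. Since $\pi$ is proper, Remmert's theorem shows that $\pi(S)$ is a hypersurface through the origin, and it is invariant. This gives Theorem \ref{teo:main}.

\section{Initial Forms on Wide Faces}\label{sec:wide}
Let $\bar\eta_F$ be obtained from $\eta_F$ by setting $y=0$ and $dy=0$.

\begin{defin}
A face $F$ is \emph{tangent} if $\bar\eta_F=0$. It is \emph{wide} if it is tangent or $\dim F\geq2$.
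\end{defin}

Tangent faces occur only when $e<n$. If $F$ is tangent, so are its subfaces, and all the points of $X_F$ are trace points. A vertex $V$ is tangent exactly when $O_V$ is a trace point.

\begin{rem}\label{rem:narrow}
Let $F$ be an edge that is not tangent. A sheet $g=0$ at $q\in X_F$ meets the curve $X_F$ only at $q$. Otherwise $g$ would vanish on $X_F$ near $q$, and the definition of sheet would give $\bar\eta_F=0$.
\end{rem}

\begin{prop}\label{prop:faces}
If $\dim F\geq2$, there is $\theta_F\in\C^e$ such that
$$
\eta_F=U_F(y)\bigl(\nabla_{\theta_F}f_F+x^{-\theta_F}\beta\bigr).
$$
Here $U_F(0)=1$, the polynomial $f_F\in\C\{y\}[x]$ has its exponents in $F$, and $\beta\in\C^e$ is zero unless $-\theta_F\in F\cap\Z^e$.
\end{prop}
\begin{proof}
The equation $d\eta_F=\gamma\wedge\eta_F$ has a holomorphic solution near each point of $X_F$: at a trace point by \eqref{eq:integrability}, and elsewhere because $\eta_F$ does not vanish. Two solutions differ by $h\eta_F$, where $h$ is a section of $L^{-1}$. By \eqref{eq:vanishing} and the K\"unneth formula, $H^1(X_F\times B,L^{-1})=0$. So there is a global solution $\gamma_F$. Its coefficients depend only on $y$, since $X_F$ is compact.

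We have $d\gamma_F\wedge\eta_F=0$, and hence $d\gamma_F\wedge\eta_m=0$ for all $m\in F$. Suppose that $d\gamma_F\ne0$. For generic $y$, the $\eta_m(y)$ then span a space of dimension $\leq 2$. So the zero set of $\eta_F$ in $X_F\times\{y\}$ is defined by two sections of the ample bundle $L$. It is non-empty and has codimension $\leq2$. This contradicts the fact that $\eta_F$ vanishes only in codimension $\geq3$ on $X_F\times B$.

Thus $\gamma_F$ is closed, so $\gamma_F=-\theta_F+dU_F/U_F$ with $\theta_F$ constant and $U_F(0)=1$. We finish by applying Lemma \ref{lema:primitive} to $\eta_F/U_F$.
\end{proof}

Now let $F$ be tangent. The local solutions of $d\eta_F=\gamma\wedge\eta_F$ coincide after setting $y=0$ and $dy=0$. They define a holomorphic map $X_F\to\C^e$, which is a constant $-\theta_F$. This agrees with the previous notation if $\dim F\geq2$. So $\theta_F$ is defined for every wide face.

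\begin{lema}\label{lema:theta}
Let $q\in O_G$ be a trace point, $V$ a vertex of $G$, and $F\supset G$ a wide face.
\begin{enumerate}
\item[a)] We have $\mu_q=V+\theta_F$ modulo $\dir G$.
\item[b)] We have $\theta_{F'}=\theta_F$ for every wide face $F'\supset G$.
\item[c)] If $q$ is singular and $\dim F\geq2$, then $\mu_q\ne0$.
\end{enumerate}
\end{lema}
\begin{proof}
Part a) is Equation \eqref{eq:exponent} for $\eta_F$.

b) If $G$ is tangent, both vectors are equal to $\theta_G$. Otherwise $\dim G\geq1$, and $F,F'$ have dimension $\geq2$. On $X_G\times B$ we then have $\gamma_F-\gamma_{F'}=h\eta_G$, for a global section $h$ of $L^{-1}$. It is zero by \eqref{eq:vanishing}.

c) Suppose that $\mu_q=0$. By a) and Proposition \ref{prop:faces}, for $w\in G^\perp$ the function $\eta_G(w)$ is either zero or $U_Fx^{-\theta_F}\beta(w)$. It vanishes at $q$, hence identically, and $G$ is dicritical.
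\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main} a)]
Each vertex gives a trace point with exponent zero. By Lemma \ref{lema:theta} a), a wide face $F$ has $-\theta_F$ as its only vertex. So all faces of positive dimension are edges that are not tangent. By Lemma \ref{lema:local} a) there is a sheet at any vertex, and by Remark \ref{rem:narrow} it meets $K$ only at its base point. It is therefore a global sheet.
\end{proof}

\section{Prolongation of Sheets}\label{sec:prolongation}
In this section we prove Proposition \ref{prop:main} b). Let $q_0\in O_{G_0}$ be a non-resonant singular trace point. If no wide face contains $G_0$, then $G_0$ is a non-tangent edge and a maximal face, and we conclude by Remark \ref{rem:narrow}.

Assume then that $G_0$ is contained in a wide face $F_0$. Put $\theta=\theta_{F_0}$ and $\nabla=\nabla_\theta$.

\subsection{The Support}
\begin{lema}\label{lema:outside}
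The point $-\theta$ is not an integral point of a face of dimension $\geq2$.
\end{lema}
\begin{proof}
Suppose that $-\theta\in F\cap\Z^e$, with $\dim F\geq2$. Then $-\mu_{q_0}\in\Gamma_{G_0}$ by Lemma \ref{lema:theta} a). As $q_0$ is not resonant, $\mu_{q_0}=0$, and so $-\theta\in G_0$. By Lemma \ref{lema:theta} c), $F_0$ is a tangent face of dimension $\leq1$. The face $H=G_0\cap F$ is therefore tangent. It is either $G_0$ or a vertex of the edge $G_0$, so it is not dicritical, by Remark \ref{rem:dicritical}. Since $-\theta\in H\subset F_0$, the points of $O_H$ are singular trace points with exponent zero. This contradicts Lemma \ref{lema:theta} c) for $F$.
\end{proof}

Let $\mathcal A$ be the set of wide faces $F$ with $\theta_F=\theta$. If $F\in\mathcal A$ and $\dim F\geq2$, we now have
\begin{equation}\label{eq:exact}
\eta_F=U_F\nabla f_F,
\end{equation}
and we put $P_F=f_F|_{y=0}$. For the other faces in $\mathcal A$ we put $P_F=0$. In both cases, $P_F$ is the unique polynomial without a term $x^{-\theta}$ such that $\bar\eta_F=\nabla P_F$. We view it as a section of $L$, with zero set $Z_F\subset X_F$.

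For $G\subset F$, the residue along $O_G$ is $x^{-V}P_F\,(V+\theta)$ modulo $\dir G$. So $Z_F$ consists of trace points. Moreover $q_0\in Z_{F_0}$: either $P_{F_0}=0$, or $\mu_{q_0}\neq0$ by Lemma \ref{lema:theta} c). Let $C$ be the connected component of $q_0$ in the compact set $\bigcup_{F\in\mathcal A}Z_F$. We have
\begin{equation}\label{eq:closed}
q\in C\cap X_F,\ F\text{ wide}\quad\Longrightarrow\quad F\in\mathcal A\ \text{ and }\ q\in Z_F.
\end{equation}
Indeed, let $q\in Z_{F'}\cap O_G$ with $F'\in\mathcal A$. Then $F\in\mathcal A$ by Lemma \ref{lema:theta} b), and $P_F$, $P_{F'}$ have the same terms on $G$, since these are determined by $\bar\eta_G$.

Let $F$ be a face with a vertex $V$. We call $F$ \emph{null} if $V+\theta\in\dir F$, and \emph{resonant} if the class of $-(V+\theta)$ belongs to $\Gamma_F\setminus\{0\}$. A point of $C\cap O_G$ is resonant exactly when $G$ is. A face containing a resonant face is resonant or null.

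\subsection{Resonant Points}
Let $q\in O_G$. A germ $f$ of section of $L$ at $q$ is \emph{Laurent} if the coefficients of $x^{-V}f$, as a series in $u$, are Laurent polynomials on $O_G$ with coefficients in $\C\{y\}$. It then has a well-defined formal expansion $\sum_{m\in\Z^e}f_m(y)x^m$. A \emph{presentation} at $q$ is an equality of germs
$$
\eta=U(\nabla f+x^{-\theta}\beta),
$$
where $U(q)=1$, the germ $f$ is Laurent with $f_{-\theta}(0)=0$, and $\beta\in\C^e$ is zero unless $-\theta\in\Z^e\cap(V+T_G)$. The same definition applies to $\eta_F$ on $X_F\times B$.

\begin{lema}\label{lema:unique}
An attracting point $q\in C\cap O_G$ has at most one presentation. If it has one, then for each wide face $F\supset G$ we have $f|_{X_F}=P_F$ near $q$, and $\beta=0$ if $F$ is null.
\end{lema}
\begin{proof}
The form $\gamma=-\theta+dU/U$ is closed and satisfies $d\eta=\gamma\wedge\eta$. By Lemma \ref{lema:local} b) it is unique, and so is $U$. The expansion of $\eta/U$ then determines $f$ and $\beta$. The same argument applies to $\eta_F$.

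A presentation of $\eta$ restricts to one of $\eta_F$, in which the term $x^{-\theta}\beta$ is kept if $F$ is null and dropped otherwise. If $\dim F\geq2$, this presentation must be \eqref{eq:exact}. If $F$ is tangent, setting $y=0$ and $dy=0$ gives $f|_{X_F}=0$, and also $\beta=0$ when $F$ is null.
\end{proof}

\begin{lema}\label{lema:existence}
Let $F\in\mathcal A$ be resonant. There are $U$ and $f$, holomorphic on a neighborhood of $Z_F$ in $X\times B$, and $\beta_F\in\C^e$, that give a presentation at every point of $Z_F$.
\end{lema}
\begin{proof}
Take an integral weight $w$ in the relative interior of $\tau_F$. We have $(V+\theta)(w)<0$ for the vertices $V$ of $F$, so all the points of $Z_F$ are attracting. The closed forms of Lemma \ref{lema:local} b) glue, by uniqueness, to a form $\gamma$ near $Z_F$.

The circle action defined by $w$ fixes $X_F\times B$. So holomorphic objects near $Z_F$ are normally convergent sums of $w$-homogeneous ones. Write $\gamma=\sum_{k\geq0}\gamma^{(k)}$. The closed form $\gamma^{(0)}$ satisfies $d\eta_F=\gamma^{(0)}\wedge\eta_F$, and we claim that
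$$
\gamma^{(0)}=-\theta+dU^{(0)}/U^{(0)},\qquad U^{(0)}\in\C\{y\},\quad U^{(0)}(0)=1.
$$
If $\dim F\geq2$, then $\gamma^{(0)}=\gamma_F$ by uniqueness. If $F$ is tangent, then $Z_F=X_F$, the coefficients of $\gamma^{(0)}$ depend only on $y$, and the claim follows from the definition of $\theta_F$. For $k>0$ we have $\gamma^{(k)}=d(\gamma^{(k)}(w)/k)$. Hence, putting
$$
U=U^{(0)}\exp\sum\nolimits_{k>0}\gamma^{(k)}(w)/k,\qquad \alpha=\eta/U=\sum\nolimits_k\alpha^{(k)},
$$
we get $U=1$ on $Z_F$ and $\nabla\alpha^{(k)}=0$ for all $k$.

We next show that each coefficient $g$ of $\alpha^{(k)}$ is a Laurent polynomial in $x$ over $\C\{y\}$. The set $Z_F$ is either $X_F$ or an ample divisor in $X_F$ with $\dim F\geq2$. So it is connected; let $D$ be a small connected neighborhood of it in $X_F$. Since $\Gamma_F$ has finitely many elements of each weight, expansion along $O_F\times B$ gives a finite sum
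$$
g=\sum\nolimits_\nu x^\nu g_\nu,
$$
where the $\nu$ are distinct modulo $\dir F$ and the $g_\nu$ are holomorphic on $(D\cap O_F)\times B$. At a point of $Z_F\cap O_G$, the summand $x^\nu g_\nu$ is the part of the local expansion of $g$ with exponents in $(V+T_G)\cap(\nu+\dir F)$, where $V$ is a vertex of $G$. This polyhedron lies in a translate of its recession cone $T_G\cap\dir F$, because that cone spans $\dir F$. Hence $g_\nu$ has poles of finite order along $X_F\setminus O_F$.

After shrinking $D$, there are thus a monomial $x^p$ and an integer $l>0$ such that $x^pg_\nu$ is a holomorphic section of $L^l$ on $D\times B$. For each $y$, this section extends to $X_F$. There is nothing to prove if $P_F=0$. Otherwise, apply Hartogs' theorem to $x^pg_\nu/P_F^l$ on the normal affine variety $X_F\setminus Z_F$. So $x^pg_\nu$ is a polynomial with exponents in $lF$. Its coefficients are holomorphic in $y$, being linear combinations of its values at finitely many points of $D\cap O_F$.

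For $k\neq-\theta(w)$, Cartan's formula gives
$$
\alpha^{(k)}=\nabla f^{(k)},\qquad f^{(k)}=\alpha^{(k)}(w)/(k+\theta(w)).
$$
If the weight $k=-\theta(w)$ occurs, Lemma \ref{lema:primitive} gives $\alpha^{(k)}=\nabla f^{(k)}+x^{-\theta}\beta_F$; otherwise we put $\beta_F=0$. Only monomials of $\alpha^{(k)}$ are involved here, and they are sections of $L$ near $Z_F$. The series $f=\sum f^{(k)}$ converges normally near $Z_F$. It is Laurent at each point, since each coefficient of its expansion in $u$ comes from a single $f^{(k)}$.
\end{proof}

\begin{lema}\label{lema:beta}
If $F\in\mathcal A$ is resonant and $Z_F$ meets $C$, then $\beta_F=0$.
\end{lema}
\begin{proof}
Let $C'$ be the union of the sets $C\cap Z_F$, where $F\in\mathcal A$ is resonant and $\beta_F\ne0$. It is closed in $C$. Take $q\in C'\cap O_G$. Since $-\theta\in\Z^e\cap(V+T_G)$, we have $-\mu_q\in\Gamma_G$. As $q$ is attracting, it is resonant. By Lemma \ref{lema:unique}, no wide face $F'\supset G$ is null. So all of them are resonant, and $\beta_{F'}\ne0$ by uniqueness of the presentation at $q$. This shows that $C'$ is open in $C$. It does not contain the non-resonant point $q_0$, hence it is empty.
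\end{proof}

\subsection{Gluing}
We choose a sheet $S_q$ at each point $q\in C\cap O_G$, according to three cases.

(1) \emph{The point $q$ is not resonant.} We take the unique sheet.

(2) \emph{The point $q$ is resonant and $G$ is contained in a resonant wide face.} By \eqref{eq:closed} and Lemmas \ref{lema:unique}, \ref{lema:existence} and \ref{lema:beta}, there is a unique presentation at $q$. It has the form $\eta=U\nabla f$, with $f(q)=0$. We take the sheet $f=0$.

(3) \emph{The point $q$ is resonant and no resonant wide face contains $G$.} Then $G$ is not wide, so it is a non-tangent edge. The faces strictly containing $G$ are null, and there is at least one because $q\in C$. Two distinct two-dimensional faces $F,F'\supset G$ cannot both be null, since $\dir F\cap\dir{F'}=\dir G$. Hence exactly one face $F$ strictly contains $G$. By \eqref{eq:exact}, $f_F=0$ is a sheet of $\eta_F$ at $q$. By Lemma \ref{lema:local} c) and Remark \ref{rem:restriction}, we have $\delta=0$, and this sheet is given by $v=cu^{-\mu_q}$. We define $S_q$ by the same equation. There are finitely many points of this kind, since $P_F$ is not zero on $X_G$.

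\begin{proof}[End of the proof of Proposition \ref{prop:main} b)]
We check first that $S_q\cap K$ is the germ of $C$ at $q$. In view of \eqref{eq:closed} and Remark \ref{rem:narrow}, it is enough to show that $S_q\cap X_F=Z_F$ near $q$, for each wide face $F\supset G$. This is Lemma \ref{lema:unique} in case (2), and it holds by construction in case (3).

Consider case (1). If $\dim F\geq2$, both $f_F=0$ and the restriction of $S_q$ are sheets of $\eta_F$ at $q$, so they coincide. If $F$ is tangent, the restriction $\bar v$ of $v$ to $X_F$ satisfies $d\bar v+A(u,\bar v)=0$. So it depends only on $u$, and it is the unique solution of \eqref{eq:sheet} for $\eta_F$. This means that $S_q$ contains the germ of $X_F=Z_F$.

We check next that the germ of $S_q$ at a nearby point $q'\in C\setminus\{q\}$ is $S_{q'}$. If $q'$ is not resonant, this follows from uniqueness. Otherwise $q'$ is in case (2), so $q'\in Z_F$ for a resonant $F\in\mathcal A$. Since $q'$ is close to $q$, we have $q\in Z_F$ too. The section $f$ of Lemma \ref{lema:existence} defines $S_{q'}$ at $q'$, and it defines a sheet at $q$. The latter is $S_q$, by uniqueness in case (1) and by definition in case (2).

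Thus the ideals of the $S_q$, together with the unit ideal on $K\setminus C$, form a locally principal ideal sheaf along the compact set $K$. It extends to a neighborhood of $K$ and defines a global sheet through $q_0$.
\end{proof}

\section{Existence of Non-resonant Points}\label{sec:walk}
Here we prove Proposition \ref{prop:main} c). Let $V_0$ be a non-dicritical vertex, and assume that all singular trace points are resonant. Denote by $\epsilon_1,\ldots,\epsilon_e$ the standard basis of the weights.

Choose a generic $w^0$ in the interior of $\tau_{V_0}$. Then $\rho_{V_0}(w^0)\ne0$. Since the entries of $w^0$ are positive, there is an index $i$ with
$$
\re\bigl(\rho_{V_0}(\epsilon_i)/\rho_{V_0}(w^0)\bigr)>0.
$$
The half-line $w^t=w^0+t\epsilon_i$, $t\geq0$, lies in the open positive orthant. By genericity, it runs through the interiors of the cones $\tau_V$ of finitely many vertices. It passes from one to the next across the relative interior of the cone of an edge. We claim:
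\begin{quote}
If $w^t$ is interior to $\tau_V$, then $V$ is not dicritical, $\rho_V(\epsilon_i)\ne0$, and $\kappa(t)=\rho_V(w^t)/\rho_V(\epsilon_i)$ has positive real part.
\end{quote}
This holds for $t=0$, and inside each cone we have $d\kappa/dt=1$. So it suffices to study a crossing point $w$, from $\tau_V$ to $\tau_{V'}$. Let $G$ be the edge joining $V$ and $V'$, and write $V'-V=\ell m$, with $m$ primitive and $\ell>0$. Note that $m_i<0$. The left limit $\kappa^-$ has positive real part, and we must show that the right limit $\kappa^+$ is defined and that $\re\kappa^+\geq0$.

Put $P=\eta_G(w)$. It is non-zero, because $\rho_V(w)\ne0$. So $G$ is not dicritical, and by Remark \ref{rem:dicritical} neither is $V'$.

Suppose first that $\rho_{V'}(w)=0$. By Remark \ref{rem:residue}, $\eta_G(w')$ is a constant multiple of $P$ for each $w'\in G^\perp$. Hence $\rho_{V'}$ annihilates $G^\perp$, and it is a non-zero multiple of $m$. Thus $\rho_{V'}(\epsilon_i)\ne0$ and $\kappa^+=0$.

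Suppose now that $\rho_{V'}(w)\ne0$. Let $q\in X_G$ be a zero of the section $P$, with $q\in O_H$ and $H\in\{V,G,V'\}$. Since $\rho_H(w)\neq0$, the point $q$ is a singular trace point, and so it is resonant. Its exponent is a non-zero multiple of $\rho_H$ and belongs to $-\Gamma_H$. Therefore $\mu_q(w)<0$. In particular, $u^{-\mu_q}$ vanishes on $X_G\times B$, and Lemma \ref{lema:local} b) gives
$$
\frac{\eta_G}{P}=\lambda_q\Bigl(\frac{dv}{v}+\mu_q\Bigr),\qquad\lambda_q=\frac1{\mu_q(w)}<0,
$$
where $v$ is a local equation of the divisor of $P$. So $\eta_G/P-\lambda_q\,dP/P$ is holomorphic near $q$.

Fix a small generic $y$, and let $\zeta=x^m$ be the coordinate of $X_G\simeq\mathbb P^1$. We have $P=c\,x^V\prod_{j=1}^\ell(\zeta-\zeta_j)$, with $c,\zeta_j\in\C^*$. Each $\zeta_j$ is close to one of the points $q$; let $\lambda_j<0$ be the corresponding number. The function
$$
\frac{\eta_G(\epsilon_i)}{P}-m_i\sum_{j=1}^\ell\frac{\lambda_j\zeta}{\zeta-\zeta_j}
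$$
is holomorphic on $\mathbb P^1$, hence constant. Its values at $\zeta=0$ and $\zeta=\infty$ give
$$
\frac{\rho_{V'}(\epsilon_i)}{\rho_{V'}(w)}=\frac1{\kappa^-}+m_i\sum_{j=1}^\ell\lambda_j.
$$
The right hand side has positive real part. So $\rho_{V'}(\epsilon_i)\ne0$ and $\re\kappa^+>0$, and the claim is proved.

For large $t$, the vertex $V$ minimizes the $i$-th coordinate on $N$. This minimum is zero, since $x_i$ does not divide $\eta$. As $\rho_V(\epsilon_i)\ne0$, the coefficient of $dx_i/x_i$ in $\eta$ is not divisible by $x_i$. Hence $x_i=0$ is invariant.

This completes the proofs of Proposition \ref{prop:main} and Theorem \ref{teo:main}.

\section{A Toric Type Foliation without Invariant Hypersurface}
We prove Theorem \ref{teo:example}. In this section $x,y,z$ are the coordinates of $\C^3$. Let $\mathcal F$ be the foliation given by
$$
\omega=x(xz+y^2)\,dx+(xz^2+y^2z-x^2y)\,dy-(x^3+y^3+xyz)\,dz,
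$$
and let $E=(xyz=0)$. The form $\omega$ is homogeneous and annihilates the radial field. So $\mathcal F$ is the cone over a foliation $\mathcal G$ of degree two on $\mathbb P^2$. In the chart $z=1$, it is given by
$$
x(x+y^2)\,dx+(x+y^2-x^2y)\,dy.
$$
This is the foliation $\mathcal F_4$ of \cite{CDGM}. Its only singular point is $p=[0:0:1]$, a saddle-node with Milnor number $7$. The strong separatrix is $y=-x^2/2+\cdots$, and the formal weak separatrix is $x=-y^2+\cdots$.

\begin{lema}[\cite{CDGM}]\label{lema:nocurve}
The foliation $\mathcal G$ has no invariant algebraic curve.
\end{lema}
\begin{proof}
We give a short argument with the index formulas of \cite{Bru}. For a reduced invariant curve of degree $k$, the Camacho-Sad indices add up to $k^2$ and the GSV indices add up to $4k-k^2\leq4$. The strong separatrix has Camacho-Sad index zero, so the curve must contain the weak one. Its GSV index at $p$ is then $7$, or $7+1-2=6$ if it contains both separatrices. Both values are too large.
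\end{proof}

Recall the simple points on a surface with a divisor, saddle-nodes included (see \cite{Mol1}). A regular point is simple when its leaf has normal crossings with the divisor. A singular point is simple when it lies on the divisor, on no dicritical component, and is \emph{reduced}: the linear part is not nilpotent and the eigenvalues do not have a positive rational quotient.

\begin{lema}\label{lema:toric}
The foliation $\mathcal F$ is of toric type with respect to $E$.
\end{lema}
\begin{proof}
The pull-backs of $\omega$ to the three coordinate planes are
$$
y^2(z\,dy-y\,dz),\qquad x^2(z\,dx-x\,dz),\qquad xy(y\,dx-x\,dy).
$$
So $\mathcal G$ is transverse to the sides of the triangle $xyz=0$ away from its vertices. The vertices $[1:0:0]$ and $[0:1:0]$ are regular points. Their leaves are $z=-y^2/2+\cdots$ and $z=x^2/2+\cdots$, in the corresponding affine charts. Together with the two separatrices at $p$, we have four invariant branches, each with contact of order exactly two with one side.

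Blow up the three vertices. Then blow up the four points where these branches meet the exceptional curves. These four points lie on the strict transforms of the sides, so all seven blowing-ups are combinatorial. Each center is a regular point or a reduced singularity. Hence the exceptional curves are invariant and all the final singularities are reduced. They are the intersections of two exceptional curves and the points where the four branches meet the exceptional curves. The sides are now separated from the branches, so they cross the exceptional curves at regular points. Thus every point of the resulting surface $\Sigma$ is simple.

Now blow up the origin of $\C^3$. We obtain the total space of $\mathcal O_{\mathbb P^2}(-1)$, with the pull-back of $\mathcal G$. The divisor is the union of the zero section and the preimage of the triangle. Next, blow up the fibers over the seven centers above; they are invariant curves and closures of strata. The result is a line bundle over $\Sigma$. Locally, the foliation is the product of a simple point of $\Sigma$ by a line, and the zero section is a further, transverse, component of the divisor. All these points are simple.
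\end{proof}

\begin{proof}[End of the proof of Theorem \ref{teo:example}]
Suppose that a non-zero non-unit $f\in\C[[x,y,z]]$ divides $\omega\wedge df$. Its homogeneous part of lowest degree has the same property. It defines an invariant curve of $\mathcal G$, against Lemma \ref{lema:nocurve}. With Lemma \ref{lema:toric}, this settles the case $n=3$.

For $n>3$, take the product with $(\C^{n-3},0)$, with coordinates $t$. It is again of toric type. An equation $f$ of a formal invariant hypersurface divides each $\partial f/\partial t_j$, because the coefficients of $\omega$ are coprime. Hence $f|_{t=0}$ is non-zero, and it defines an invariant surface of $\mathcal F$, which is impossible.
\end{proof}

\begin{rem}
In the logarithmic basis, we have
$$
\omega=x^3z\Bigl(\frac{dx}x-\frac{dz}z\Bigr)+x^2y^2\Bigl(\frac{dx}x-\frac{dy}y\Bigr)+(y^3z+xyz^2)\Bigl(\frac{dy}y-\frac{dz}z\Bigr).
$$
The four exponents are the vertices of a quadrilateral. The only initial form with zeros in the torus is the last summand, which corresponds to an edge. Jouanolou's form \cite{Jou} is
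$$
x^3y\Bigl(\frac{dx}x-\frac{dy}y\Bigr)+y^3z\Bigl(\frac{dy}y-\frac{dz}z\Bigr)+z^3x\Bigl(\frac{dz}z-\frac{dx}x\Bigr).
$$
Its initial forms on the edges have no zeros in the torus, and on the two-dimensional face the zeros have codimension two. Neither foliation has an invariant surface. This proves the optimality assertions made in the Introduction.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Arn} V. I. Arnold, \emph{Geometrical Methods in the Theory of Ordinary Differential Equations}, 2nd ed., Springer, 1988.

\bibitem{Bru} M. Brunella, \emph{Birational Geometry of Foliations}, IMPA Monographs 1, Springer, 2015.

\bibitem{Cam-S} C. Camacho, P. Sad, \emph{Invariant varieties through singularities of holomorphic vector fields}, Ann. of Math. 115 (1982).

\bibitem{Cam-C} M. I. T. Camacho, F. Cano, \emph{Singular foliations of toric type}, Ann. Fac. Sci. Toulouse Math. 8 (1999).

\bibitem{Can} F. Cano, \emph{Reduction of the singularities of codimension one singular foliations in dimension three}, Ann. of Math. 160 (2004).

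\bibitem{Can-C} F. Cano, D. Cerveau, \emph{Desingularization of non-dicritical holomorphic foliations and existence of separatrices}, Acta Math. 169 (1992).

\bibitem{Can-M} F. Cano, J.-F. Mattei, \emph{Hypersurfaces int\'egrales des feuilletages holomorphes}, Ann. Inst. Fourier 42 (1992).

\bibitem{Can-Mol} F. Cano, B. Molina-Samper, \emph{Invariant surfaces for toric type foliations in dimension three}, Publ. Mat. 65 (2021), 291--307.

\bibitem{JCan} J. Cano, \emph{An extension of the Newton-Puiseux polygon construction to give solutions of Pfaffian forms}, Ann. Inst. Fourier 43 (1993).

\bibitem{CDGM} D. Cerveau, J. D\'eserti, D. Garba Belko, R. Meziani, \emph{G\'eom\'etrie classique de certains feuilletages de degr\'e deux}, Bull. Braz. Math. Soc. 41 (2010); arXiv:0902.0877.

\bibitem{Cer-LN} D. Cerveau, A. Lins Neto, \emph{Codimension one foliations in $\mathbb{CP}^n$, $n\geq3$, with Kupka components}, Ast\'erisque 222 (1994).

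\bibitem{Cer-M} D. Cerveau, J.-F. Mattei, \emph{Formes int\'egrables holomorphes singuli\`eres}, Ast\'erisque 97 (1982).

\bibitem{Cox-L-S} D. Cox, J. Little, H. Schenck, \emph{Toric Varieties}, Graduate Studies in Mathematics 124, AMS, 2011.

\bibitem{Fer-G-M} A. Fern\'andez-P\'erez, E. R. Garc\'ia Barroso, R. Mol, \emph{Newton non-degenerate holomorphic foliations and their separatrices}, arXiv:2611.14466.

\bibitem{Jou} J.-P. Jouanolou, \emph{\'Equations de Pfaff alg\'ebriques}, Lecture Notes in Mathematics 708, Springer, 1979.

\bibitem{Kas} K. Kasahara, \emph{On Hartogs-Osgood's theorem for Stein spaces}, J. Math. Soc. Japan 17 (1965).

\bibitem{Mal1} B. Malgrange, \emph{Frobenius avec singularit\'es. I. Codimension un}, Publ. Math. IH\'ES 46 (1976), 163--173.

\bibitem{Mal2} B. Malgrange, \emph{Frobenius avec singularit\'es. II. Le cas g\'en\'eral}, Invent. Math. 39 (1977).

\bibitem{Mol1} B. Molina-Samper, \emph{Global invariant branches of non-degenerate foliations on projective toric surfaces}, arXiv:1902.04875.

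\bibitem{Mol2} B. Molina-Samper, \emph{Newton non-degenerate foliations and blowing-ups}, arXiv:1912.07324.

\bibitem{Ort-R-V} L. Ortiz-Bobadilla, E. Rosales-Gonz\'alez, S. M. Voronin, \emph{On Camacho-Sad's theorem about the existence of a separatrix}, Internat. J. Math. 21 (2010).

\bibitem{Sai} K. Saito, \emph{On a generalization of de Rham lemma}, Ann. Inst. Fourier 26 (1976).

\bibitem{Spi-S} C. Spicer, R. Svaldi, \emph{Local and global applications of the Minimal Model Program for co-rank one foliations on threefolds}, arXiv:1908.05037.

\end{thebibliography}
\end{document}
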